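\documentclass[12pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\red}{\mathrm{red}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Representations of bounded degree]{Cocommutative Hopf algebras with irreducible representations of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cocommutative Hopf algebra over an algebraically closed field of any characteristic. We prove that the simple $H$-modules have bounded dimension if and only if $H$ has a Hopf subalgebra of finite index whose simple modules are one-dimensional. If the bound is $d$, the index can be taken to be at most $d^{3d^2}$. The same holds for affine group schemes. As an application, we determine when a group algebra, or a restricted enveloping algebra over a perfect field, satisfies a polynomial identity modulo its Jacobson radical.
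\end{abstract}

\maketitle

\section{Introduction}

An algebra over an algebraically closed field $k$ is said to have representations of bounded degree if the $k$-dimensions of its simple modules have a finite upper bound. For group algebras this property was studied by Kaplansky \cite{Ka} and Amitsur \cite{Am}. Isaacs and Passman \cite{IP} proved that a group whose irreducible complex representations have degree at most $d$ contains an abelian subgroup of index bounded in terms of $d$. For finite groups, Gluck \cite{Gl} obtained a polynomial bound, and the bound $d^8$ is given in \cite{CHMN}. Bahturin treated Lie algebras \cite[Chapter 6]{B87} and, in characteristic zero, Lie superalgebras \cite{B89}.

For a semiprimitive algebra, a bound on the degrees yields a polynomial identity (PI). Passman \cite{P72} described the PI group algebras, Bahturin \cite{B74} the PI universal enveloping algebras, and Passman \cite{P90} and Petrogradsky \cite{Pe} the PI restricted enveloping algebras. Smash products of these were handled by Bahturin and Petrogradsky \cite{BP}; see \cite{Ko} for other Hopf algebras. In characteristic $p$, however, these theorems do not decide when the degrees are bounded, because simple modules do not detect the Jacobson radical. For instance, a locally finite $p$-group has only one simple module, while its group algebra need not be PI. Robinson \cite{Ro} considered finite groups whose simple modules have dimension less than $p$. To our knowledge, no analogue of the Isaacs--Passman theorem has been available for finite group schemes, or even for restricted Lie algebras.

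In this paper we solve the bounded degree problem for all cocommutative Hopf algebras. The \emph{index} of a Hopf subalgebra $A$ of $H$ is $\dim H/HA^+$, where $A^+$ is the augmentation ideal of $A$. The main theorem reads as follows.

\begin{thm}\label{main}
For a cocommutative Hopf algebra $H$ over an algebraically closed field, the following are equivalent:
\begin{enumerate}
\item $H$ has representations of bounded degree.
\item $H$ has a Hopf subalgebra $A$ of finite index all of whose simple modules are one-dimensional.
\end{enumerate}
If $d$ is the largest dimension of a simple $H$-module and $m$ is the least index of such an $A$, then $d\leq m\leq d^{3d^2}$.
\end{thm}

The proof is completed in Section \ref{sec-hopf}. In contrast with the case of groups, $A$ cannot always be chosen normal. This fails in every positive characteristic, as Example \ref{example} shows.

We deduce Theorem \ref{main} from its counterpart for an affine group scheme $G$, which need not be reduced or of finite type. Let $b(G)$ be the supremum of the dimensions of the simple $G$-modules. Recall that $G$ is \emph{trigonalizable} if $b(G)=1$.

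\begin{thm}\label{schemes}
Let $G$ be an affine group scheme over an algebraically closed field. Then $b(G)$ is finite if and only if $G$ has a trigonalizable subgroup scheme of finite index. If $d=b(G)$ and $m$ is the least index of such a subgroup scheme, then $d\leq m\leq d^{3d^2}$.
\end{thm}

Theorem \ref{schemes} is proved in Section \ref{sec-schemes}. Two older ideas enter the proof. One, familiar from the work of Isaacs and Passman and from Gallagher's theorem \cite[Corollary 6.17]{Is}, is to use the reducibility of tensor products to pass to a subgroup with smaller degrees. The other, used by Nori \cite{No} and by Larsen and Pink \cite{LP}, is to enclose a linear group in an algebraic group of bounded complexity. We combine them by showing that every submodule of a tensor product $U\otimes V$ of simple modules imposes equations of bounded degree on $\GL(V)$ alone. B\'ezout's theorem then deals with all $U$ at once. Neither the classification of finite simple groups nor that of simple modular Lie algebras is needed.

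Our bound is independent of the characteristic. For finite groups in characteristic zero it is much weaker than the bounds quoted above, which suggests the following.

\begin{prob}
Is there an absolute constant $c$ such that $m\leq d^c$ in Theorem \ref{schemes}?
\end{prob}

Over a field that is small or not algebraically closed, the natural substitute for bounded degree is that $H/J(H)$ be PI, where $J(H)$ is the Jacobson radical. In Section \ref{sec-PI} we prove the next two results.

\begin{thm}\label{PI}
Let $H$ be a cocommutative Hopf algebra over a perfect field $k$. Then $H/J(H)$ is PI if and only if, for some algebraically closed field $K\supseteq k$, the Hopf algebra $H\otimes K$ has a Hopf subalgebra of finite index whose commutator ideal is nilpotent modulo $J(H)\otimes K$.
\end{thm}

For groups and restricted Lie algebras the extension of scalars can be avoided.

\begin{thm}\label{groups-Lie}
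Let $k$ be a field.
\begin{enumerate}
\item Let $\Lambda$ be a group. Then $k\Lambda/J(k\Lambda)$ is PI if and only if $\Lambda$ has a normal subgroup $\Lambda_0$ of finite index with $[\Lambda_0,\Lambda_0]\subseteq 1+J(k\Lambda)$.
\item Let $k$ be perfect of characteristic $p>0$ and let $L$ be a restricted Lie algebra over $k$. Then $u(L)/J(u(L))$ is PI if and only if $L$ has a restricted ideal $M$ of finite codimension with $[M,M]\subseteq J(u(L))$.
\end{enumerate}
\end{thm}

\section{Preliminaries}

Until Section \ref{sec-PI} the field $k$ is algebraically closed. Group schemes are affine, subgroups are closed subgroup schemes, and modules over group schemes are rational and finite-dimensional. A group scheme is \emph{algebraic} if it is of finite type. Intersections and preimages are scheme-theoretic. For a vector space $V$ and a commutative $k$-algebra $R$ we write $V_R=V\otimes R$. Standard facts on group schemes can be found in \cite{Ja, Mi}.

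Let $B$ be a subgroup of $G$. Every simple $B$-module embeds in $k[B]$, which is a quotient of $k[G]$. It is therefore a composition factor of the restriction of some simple $G$-module.

We say that $B$ has \emph{finite index} if it is the preimage of a subgroup $\bar B$ of an algebraic quotient $\bar G$ of $G$ such that the scheme $\bar G/\bar B$ is finite. In that case $k[\bar G/\bar B]$ is the algebra $k[G]^B$ of functions invariant under right translation by $B$, and we put $[G:B]=\dim k[G]^B$. As $B$ is the fibre of $G\to \bar G/\bar B$ over the base point, its ideal in $k[G]$ is generated by the elements of $k[G]^B$ that vanish at $1$.

\begin{lem}\label{index}
Let $G$ be a group scheme.
\begin{enumerate}
\item If $\varphi\colon G\to\Gamma$ is a homomorphism to an algebraic group scheme and $S$ has finite index in $\Gamma$, then $[G:\varphi^{-1}(S)]\leq[\Gamma:S]$.
\item If $C\subseteq B\subseteq G$ and both inclusions have finite index, then $C$ has index $[G:B][B:C]$ in $G$.
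\item If $B$ is a trigonalizable subgroup of finite index, then $b(G)\leq[G:B]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\bar G$ be the image of $\varphi$. The map $\bar G/(\bar G\cap S)\to\Gamma/S$ is a monomorphism into a finite scheme, so it is a closed immersion.

(2) Since $k[B]$ is a quotient of $k[G]$, some algebraic quotient of $G$ has its kernel inside $C$. So we may take $G$ algebraic. Then $G/C\to G/B$ is finite and flat of degree $[B:C]$.

(3) Let $V$ be a simple $G$-module. Passing to a quotient, we may take $G$ algebraic. There is a one-dimensional $B$-quotient $\chi$ of $V$, so $V$ embeds in the module induced from $\chi$. This is the space of sections of a line bundle on $G/B$, and its dimension is $[G:B]$.
\end{proof}

If $\Gamma$ is algebraic, then $\Gamma^0_{\red}$ is a smooth connected subgroup of finite index. It need not be normal. The next lemma will show that it is solvable in the situation we need.

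\begin{lem}\label{solvable}
Let $d\geq2$ and let $S$ be a smooth connected subgroup of $\GL(V)$. If all composition factors of the $S$-modules $V^{\otimes j}$, $1\leq j\leq d^2$, have dimension at most $d$, then $S$ is solvable.
\end{lem}

\begin{proof}
Let $V'$ be the direct sum of the composition factors of $V$. The image $\bar S$ of $S$ in $\GL(V')$ is reductive, and the kernel is unipotent. Suppose that $S$ is not solvable. Then there is a non-trivial homomorphism $\SL_2\to\bar S$, and the largest weight $t$ of $\SL_2$ on $V'$ is positive. The simple $\SL_2$-module $L(jt)$ of highest weight $jt$ is a composition factor of $V'^{\otimes j}$. Hence $\dim L(jt)\leq d$ for $1\leq j\leq d^2$.

In characteristic zero $\dim L(dt)=dt+1$, a contradiction. In characteristic $p$, write $t=p^at'$ with $p\nmid t'$. By Steinberg's tensor product theorem, $\dim L(jt)=\prod_i(c_i+1)$, where the $c_i$ are the digits of $jt'$ in base $p$. If $p>d$, the residues of $t',2t',\ldots,dt'$ modulo $p$ are distinct and non-zero. One of them is at least $d$, and then $\dim L(jt)>d$ for the corresponding $j$. If $p\leq d$, let $q$ be the least power of $p$ exceeding $d$, so that $q\leq d^2$. Choose $1\leq j<q$ with $jt'\equiv-1\pmod q$. Then $\dim L(jt)\geq q>d$. Either case is a contradiction.
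\end{proof}

We use B\'ezout's theorem in the following form.

\begin{thm}[{\cite[Theorem 12.3 and Example 12.3.1]{Fu}}]\label{bezout}
Let $f_1,\ldots,f_c$ be elements of degree at most $D$ in $\mathcal O=k[x_1,\ldots,x_N]$, and let $P_1,\ldots,P_s$ be distinct primes of height $c$ that are minimal over $(f_1,\ldots,f_c)$. Then the lengths of the rings $\mathcal O_{P_i}/(f_1,\ldots,f_c)$ have sum at most $D^c$.
\end{thm}

A cocommutative Hopf algebra over $k$ is pointed, so the results of Newman and Radford apply to it.

\begin{thm}[\cite{Ne, Ra}]\label{newman}
Let $H$ be a cocommutative Hopf algebra over $k$.
\begin{enumerate}
\item The map $A\mapsto HA^+$ is a bijection from the Hopf subalgebras of $H$ to the left ideals of $H$ that are coideals. If $\pi\colon H\to H/HA^+$ is the quotient map, then
$$A=\{h\in H\mid(\mathrm{id}\otimes\pi)\Delta(h)=h\otimes\pi(1)\}.$$
\item $H$ is free as a left and as a right module over each Hopf subalgebra $A$.
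\end{enumerate}
\end{thm}

Since $H/HA^+=H\otimes_Ak$, the rank of $H$ as a right $A$-module is the index of $A$. Applying the antipode shows that the left rank is the same.

\section{Stabilizers of subspaces}\label{sec-stab}

Let $V$ be a vector space of finite dimension $n$, and regard $\End(V)$ as an affine space. For $D\geq1$, call a subgroup of $\GL(V)$ \emph{$D$-bounded} if it is an open subscheme of a closed subscheme of $\End(V)$ defined by polynomials of degree at most $D$. There is no restriction on the number of polynomials.

\begin{lem}\label{bounded}
Any intersection of $D$-bounded subgroups of $\GL(V)$ is $D$-bounded. If $\Gamma$ is $D$-bounded, then $[\Gamma:\Gamma^0_{\red}]\leq D^{n^2}$.
\end{lem}

\begin{proof}
The first claim is clear for finite intersections. Since $k[\GL(V)]$ is noetherian, every intersection of subgroups reduces to a finite one.

Put $S=\Gamma^0_{\red}$. The map $\Gamma\to\Gamma/S$ is flat, and its fibres are the irreducible components of $\Gamma$ with their reduced structure. Hence the local ring of $\Gamma$ at the generic point of a component has the same length as the local ring of $\Gamma/S$ at the image point. So $[\Gamma:S]$ is the sum of these lengths over all components.

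Let $\Gamma$ be open in the subscheme defined by an ideal $I$ of $\mathcal O=k[\End(V)]$, where $I$ is generated by a vector space $\mathcal P$ of polynomials of degree at most $D$. The components of $\Gamma$ correspond to minimal primes $P_1,\ldots,P_s$ of $I$, all of the same height $c\leq n^2$.

We choose $f_1,\ldots,f_c\in\mathcal P$ so that, for each $j$, every minimal prime of $(f_1,\ldots,f_j)$ lying in some $P_i$ has height $j$. Suppose that $f_1,\ldots,f_j$ have been chosen and $j<c$. None of the finitely many primes in question contains $I$, because the $P_i$ are minimal over $I$. As $k$ is infinite, some $f_{j+1}\in\mathcal P$ lies outside all of them, and it has the required property by Krull's height theorem.

Now each $P_i$ is minimal over $(f_1,\ldots,f_c)$, and $\mathcal O_{P_i}/I\mathcal O_{P_i}$ is a quotient of $\mathcal O_{P_i}/(f_1,\ldots,f_c)$. Theorem \ref{bezout} gives $[\Gamma:S]\leq D^c$.
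\end{proof}

Let $U$ be a second vector space, of finite dimension $u\geq1$, and let $X$ be a subspace of $U\otimes V$. Denote by $\Sigma_X$ the stabilizer of $X$ in $\GL(U)\times\GL(V)$, and by $\Gamma_X$ its image in $\GL(V)$. Put
$$E_X=\{a\in\End(U)\mid(a\otimes1)X\subseteq X\}.$$
This is a unital subalgebra of $\End(U)$ normalized by $\Sigma_X$. The kernel of $\Sigma_X\to\Gamma_X$ is the unit group $E_X^\times$. It is open in the affine space $E_X$, so it is smooth and connected.

\begin{prop}\label{projection}
The subgroup $\Gamma_X$ of $\GL(V)$ is $u^2$-bounded, and the map $\Sigma_X\to\Gamma_X$ is smooth.
\end{prop}

\begin{proof}
Put $W=U\otimes V$. For a commutative $k$-algebra $R$ and $h\in\End(V)_R$, define an $R$-linear map
$$\Phi_h\colon\End(U)_R\to\Hom(X,W/X)_R,\qquad \Phi_h(a)(x)=(a\otimes h)x+X_R.$$
The entries of its matrix are linear forms in $h$. The kernel of $\Phi_1$ is $E_X\neq0$, so the rank $r$ of $\Phi_1$ is less than $u^2$. Let $Z$ be the closed subscheme of $\End(V)$ defined by the minors of $\Phi_h$ of size $r+1$. These have degree at most $u^2$. Let $Z^\circ$ be the open subscheme of $Z$ on which $h$ is invertible and the minors of size $r$ generate the unit ideal.

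Over $Z^\circ$ the cokernel of $\Phi$ is locally free. Hence the pairs $(a,h)$ with $h\in Z^\circ(R)$ and $\Phi_h(a)=0$ are the $R$-points of a vector bundle $\mathcal E$ over $Z^\circ$. We claim that $\Sigma_X$ is the open subscheme of $\mathcal E$ on which $a$ is invertible.

If $(g,h)\in\Sigma_X(R)$, then $g\otimes h$ restricts to an automorphism of $X_R$, and
$$\Phi_h(a)=\Phi_1(ag^{-1})\circ(g\otimes h)|_{X_R}.$$
Thus $\Phi_h$ and $\Phi_1$ differ by automorphisms of the source and the target. It follows that $h\in Z^\circ(R)$, and clearly $\Phi_h(g)=0$. Conversely, let $(g,h)\in\mathcal E(R)$ with $g$ invertible. In a basis of $W$ extending a basis of $X$, the matrix of $g\otimes h$ is block triangular and invertible. Its diagonal blocks are then invertible, so $(g\otimes h)X_R=X_R$. This proves the claim.

Consequently $\Sigma_X\to Z^\circ$ is smooth, and its image is an open subscheme $\Omega$ of $Z^\circ$. Both $\Sigma_X\to\Omega$ and $\Sigma_X\to\Gamma_X$ are faithfully flat. Hence $\Omega=\Gamma_X$ as subschemes of $\End(V)$.
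\end{proof}

The following weak form of Clifford's theorem holds for non-reduced group schemes.

\begin{lem}\label{clifford}
Let $U$ be a simple $G$-module and let $E$ be a unital subalgebra of $\End(U)$ normalized by $G$. Then all composition factors of the $E$-module $U$ have the same dimension $e$. If $E\neq\End(U)$, then $e\leq\frac12\dim U$.
\end{lem}

\begin{proof}
We may replace $G$ by its image in $\GL(U)$. Let $e$ be the dimension of a simple $E$-submodule of $U$. Let $U_0$ be the largest $E$-submodule of $U$ all of whose composition factors have dimension $e$.

Let $R$ be a finite-dimensional commutative local $k$-algebra with maximal ideal $\m$. Take $g\in G(R)$, with reduction $\bar g\in G(k)$. Since $g$ normalizes $E_R$, the free $R$-module $Y=g(U_0\otimes R)$ is stable under $E$. Each $E$-module $\m^iY/\m^{i+1}Y$ is a direct sum of copies of $Y/\m Y\cong\bar gU_0$, and $\bar gU_0$ is a twist of $U_0$ by an automorphism of $E$. So all $E$-composition factors of $Y$ have dimension $e$. As an $E$-module, $U_R$ is a direct sum of copies of $U$, and the projections of $Y$ to these copies lie in $U_0$. Hence $Y\subseteq U_0\otimes R$.

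The stabilizer of $U_0$ is thus a closed subscheme of $G$ containing $G(R)$ for all such $R$. Since $G$ is algebraic, the stabilizer is $G$. Therefore $U_0=U$, and $e$ divides $\dim U$. If $E\neq\End(U)$, then $e<\dim U$ by Burnside's theorem.
\end{proof}

\section{Affine group schemes}\label{sec-schemes}

Theorem \ref{schemes} follows by induction from the next statement.

\begin{prop}\label{halving}
Let $G$ be a group scheme such that $d=b(G)$ is finite and at least $2$. Then $G$ has a subgroup $B$ with $[G:B]\leq d^{2d^2}$ and $b(B)\leq d/2$.
\end{prop}

\begin{proof}
Fix a simple $G$-module $V$ of dimension $d$, given by $\varphi\colon G\to\GL(V)$.

\medskip
\noindent\emph{Step 1.} Construction of $B$.
For each $1\leq j\leq d^2$, choose a composition series of the $G$-module $V^{\otimes j}$. Let $\Gamma_0$ be the subgroup of $\GL(V)$ stabilizing all these series. It is defined in $\GL(V)$ by forms of degree at most $d^2$, so it is $d^2$-bounded. Put
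$$\Gamma=\Gamma_0\cap\bigcap_{(U,X)}\Gamma_X,$$
where $U$ runs over the simple $G$-modules and $X$ over the $G$-submodules of $U\otimes V$. For each such pair, the homomorphism $G\to\GL(U)\times\GL(V)$ factors through $\Sigma_X$. Hence $\varphi$ factors through $\Gamma$.

By Proposition \ref{projection} and Lemma \ref{bounded}, the group $\Gamma$ is $d^2$-bounded, and $S=\Gamma^0_{\red}$ has index at most $(d^2)^{d^2}$ in $\Gamma$. Let $B=\varphi^{-1}(S)$. Lemma \ref{index}(1) gives $[G:B]\leq d^{2d^2}$. Since $S\subseteq\Gamma_0$, Lemma \ref{solvable} shows that $S$ is solvable.

It remains to show that the $B$-composition factors of each simple $G$-module $U$ have dimension at most $d/2$. We may assume that $u=\dim U\geq2$. Then $\dim(U\otimes V)>d$, so $U\otimes V$ has a proper non-zero $G$-submodule $X$. Put $E=E_X$.

\medskip
\noindent\emph{Step 2.} The $E$-composition factors of $U$ have a common dimension $e\leq d/2$.
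Suppose that $E=\End(U)$. Then $X=U\otimes V'$ for a proper non-zero subspace $V'$ of $V$. As $X$ is $G$-stable, so is $V'$, which contradicts the simplicity of $V$. Thus $E\neq\End(U)$. Since $G$ normalizes $E$, Lemma \ref{clifford} applies and gives $e\leq u/2\leq d/2$.

\medskip
\noindent\emph{Step 3.} Some composition series of the $E$-module $U$ is stable under $B$.
We have $S\subseteq\Gamma_X$. Let $\widetilde S$ be the preimage of $S$ in $\Sigma_X$. Then $B$ acts on $U$ through $\widetilde S$. By Proposition \ref{projection}, the group $\widetilde S$ is smooth. It is connected, being an extension of $S$ by $E^\times$.

Let $\mathcal F$ be the set of flags
$$0=U_0\subset U_1\subset\cdots\subset U_{u/e}=U$$
of $E$-submodules with $\dim U_i=ie$. This is a closed subset of a partial flag variety, and it is non-empty by Step 2. Give it the reduced structure. Since $\widetilde S$ is smooth and normalizes $E$, it acts on $\mathcal F$.

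Let $P$ be a Borel subgroup of $\widetilde S$. By Borel's fixed point theorem, $P$ fixes a flag in $\mathcal F$. Since $S$ is connected and solvable, $P$ maps onto $S$. Hence $\widetilde S(k)=E^\times(k)P(k)$. The group $E^\times(k)$ fixes every flag in $\mathcal F$, so our flag is fixed by $\widetilde S(k)$. As $\widetilde S$ is reduced, the flag is stable under the group scheme $\widetilde S$, and therefore under $B$. Its factors have dimension $e\leq d/2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schemes}]
By Lemma \ref{index}(3), it suffices to find a trigonalizable subgroup of index at most $d^{3d^2}$ when $d=b(G)$ is finite. We use induction on $d$. If $d=1$, take $G$ itself. Otherwise let $B$ be as in Proposition \ref{halving}, and put $d_1=b(B)\leq d/2$. By induction, $B$ has a trigonalizable subgroup of index at most $d_1^{3d_1^2}\leq d^{d^2}$. By Lemma \ref{index}(2), its index in $G$ is at most $d^{2d^2}d^{d^2}=d^{3d^2}$.
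\end{proof}

\section{Cocommutative Hopf algebras}\label{sec-hopf}

The next proposition makes no assumption on infinite-dimensional modules. We shall use it again in Section \ref{sec-PI}.

\begin{prop}\label{flag}
Let $H$ be a cocommutative Hopf algebra over $k$ whose finite-dimensional simple modules have dimension at most $d$. Then $H$ has a Hopf subalgebra $A$ of index at most $d^{3d^2}$ that stabilizes a complete flag in every finite-dimensional $H$-module.
\end{prop}

\begin{proof}
The finite dual $H^\circ\subseteq H^*$ is a commutative Hopf algebra. Put $G=\Spec H^\circ$. The $G$-modules are exactly the finite-dimensional $H$-modules, with the same submodules, so $b(G)\leq d$. By Theorem \ref{schemes}, $G$ has a trigonalizable subgroup $B$ of index $m\leq d^{3d^2}$.

The algebra $C=k[G]^B$ is an $m$-dimensional unital subalgebra of $H^*$, and $\Delta(C)\subseteq H^\circ\otimes C$. Hence $C^\perp$ is a coideal and a left ideal of codimension $m$ in $H$. By Theorem \ref{newman}, we have $C^\perp=HA^+$ for a Hopf subalgebra $A$, which then has index $m$.

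If $f\in C$ and $f(1)=0$, then $f$ vanishes on $A=k1+A^+$. Since $A$ is a subcoalgebra, the functions in $H^\circ$ vanishing on $A$ form an ideal. So the whole ideal of $B$ in $k[G]$ vanishes on $A$. Now $B$ stabilizes a complete flag in each finite-dimensional $H$-module. In a basis adapted to this flag, the matrix coefficients below the diagonal lie in the ideal of $B$. They vanish on $A$, so $A$ stabilizes the flag.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$: Take $A$ from Proposition \ref{flag}, and let $W$ be a simple $A$-module. By Theorem \ref{newman}(2), the cyclic $H$-module $H\otimes_AW$ is non-zero, so it has a simple quotient $V$. Then $W$ embeds in $V$ as an $A$-module. Since $V$ is finite-dimensional, it has an $A$-stable complete flag. Hence $\dim W=1$. This also gives $m\leq d^{3d^2}$.

$(2)\Rightarrow(1)$: Let $A$ have index $m$, and let $V$ be a simple $H$-module. Then $V$ is finitely generated over $A$, so it has a simple $A$-quotient $W$, which is one-dimensional. Thus $V$ embeds in $\Hom_A(H,W)$, whose dimension is $m$.
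\end{proof}

We now show that neither Theorem \ref{main} nor the bound in Theorem \ref{schemes} survives if normality is required.

\begin{exa}\label{example}
Let $k$ have characteristic $p>0$, and let $n\geq2$ be prime to $p$. Let $P$ be the upper triangular subgroup of $\SL_n$, and let $Q$ be its preimage under the Frobenius endomorphism. Then $[Q:P]=m$, where $m=p^{n(n-1)/2}$.

For $r\geq1$, the Frobenius kernel $Q_r$ contains the trigonalizable subgroup $P_r$ with index at most $m$. So $b(Q_r)\leq m$, while the order of $Q_r$ tends to infinity with $r$. The Lie algebra of $Q_r$ is the simple Lie algebra $\mathfrak{sl}_n$. If $N$ is a normal trigonalizable subgroup of $Q_r$, its Lie algebra is an ideal of $\mathfrak{sl}_n$ stabilizing a line in $k^n$, and is therefore zero. As $N$ is infinitesimal, $N=1$.

Next let $H=\bigcup_rk[Q_r]^*$ and $A=\bigcup_rk[P_r]^*$. These are cocommutative Hopf algebras, and $A$ has index at most $m$ in $H$. The commutator ideal of $A$ is nil, and $A$ is algebraic over $k$, so the simple $A$-modules are one-dimensional. Thus $H$ has representations of bounded degree. Suppose that a normal Hopf subalgebra of $H$ has only one-dimensional simple modules. Its primitive elements form a proper ideal of $\mathfrak{sl}_n$, so they are zero. Since $H$ is irreducible as a coalgebra, this Hopf subalgebra is $k$, which has infinite index.
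\end{exa}

\section{Polynomial identities modulo the radical}\label{sec-PI}

In this section $k$ is an arbitrary field. The facts on PI-algebras used below are in \cite[Chapter 13]{MR}.

\begin{lem}\label{extension}
Let $H$ be a cocommutative Hopf algebra over $k$ such that $H/J(H)$ is PI. There exist an algebraically closed field $K\supseteq k$ and an integer $d$ with the following properties.
\begin{enumerate}
\item The finite-dimensional simple $H_K$-modules have dimension at most $d$.
\item The intersection $I$ of their annihilators satisfies $I\cap H\subseteq J(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Kaplansky's theorem, the primitive quotients of $H$ are central simple algebras of degree at most some $d$. So $H/J(H)$ satisfies the standard identity $s_{2d}$. Choose $K$ algebraically closed, of transcendence degree at least $\dim_kH$ over $k$. If $P$ is a primitive ideal of $H$, the centre $Z$ of $H/P$ embeds in $K$ over $k$. Then $(H/P)\otimes_ZK$ is a matrix algebra over $K$ which is a quotient of $H_K$ and contains $H/P$. Hence $I\cap H\subseteq P$, and (2) follows.

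Let $V$ be a simple $H_K$-module of finite dimension $n$. Since $H$ is the union of its finite-dimensional subcoalgebras and its antipode is an involution, there is a Hopf subalgebra $H_0$, finitely generated as an algebra, whose image $T$ in $\End_K(V)$ spans $\End_K(V)$ over $K$.

If $x\in J(H)\cap H_0$, then $H(1-x)=H$. As $H_K$ is free over $(H_0)_K$, this implies $H_0(1-x)=H_0$. Thus $J(H)\cap H_0\subseteq J(H_0)$, and $H_0/J(H_0)$ satisfies $s_{2d}$.

The algebra $T$ is prime, PI and finitely generated over $k$. By the Amitsur--Procesi theorem it is semiprimitive. So $T$ is a quotient of $H_0/J(H_0)$ and satisfies $s_{2d}$. This identity is multilinear, so it holds in $M_n(K)$. Hence $n\leq d$.
\end{proof}

With $K$ and $I$ as in the lemma, let $\Theta=\Aut(K/k)$. This group acts on $H_K$ by semilinear ring automorphisms. It permutes the annihilators of the finite-dimensional simple modules, so it stabilizes $I$. If $k$ is perfect, the fixed field of $\Theta$ is $k$. In that case every $\Theta$-stable $K$-subspace $Y$ of $H_K$ equals $(Y\cap H)\otimes K$.

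\begin{proof}[Proof of Theorem \ref{PI}]
Suppose that $H/J(H)$ is PI. Take $K$, $d$ and $I$ from Lemma \ref{extension}, and let $A\subseteq H_K$ be given by Proposition \ref{flag}. The commutator ideal of $A$ acts by strictly triangular matrices of size at most $d$ on each finite-dimensional simple $H_K$-module. So its $d$th power lies in $I=(I\cap H)\otimes K\subseteq J(H)\otimes K$.

Conversely, given such a Hopf subalgebra, its image in $(H/J(H))\otimes K$ has a nilpotent commutator ideal and is therefore PI. By Theorem \ref{newman}(2), $(H/J(H))\otimes K$ is a finitely generated module over this image. It is then PI by the theorem of Procesi and Small \cite[\S13.4]{MR}, and so is $H/J(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups-Lie}]
Write $H$ for $k\Lambda$ or $u(L)$. Suppose first that $\Lambda_0$ or $M$ exists. In (1), $H/J(H)$ is a quotient of the group algebra of $\Lambda/[\Lambda_0,\Lambda_0]$. In (2), it is a quotient of $u(L/N)$, where $N$ is the restricted ideal generated by $[M,M]$. Each of these algebras is free of finite rank over a commutative subalgebra. The regular representation embeds it in a matrix algebra over that subalgebra, so it is PI.

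Now suppose that $H/J(H)$ is PI. Take $K$ and $I$ from Lemma \ref{extension}, and let $A\subseteq H_K$ be given by Proposition \ref{flag}.

(1) We have $A=K\Lambda_1$ for a subgroup $\Lambda_1$ of finite index. Let $\Lambda_0$ be its normal core. The normal subgroup $[\Lambda_0,\Lambda_0]$ of $\Lambda$ acts by unitriangular matrices on each finite-dimensional simple $K\Lambda$-module. Its fixed vectors form a non-zero submodule, so it acts trivially. Hence $x-1\in I\cap H\subseteq J(H)$ for every $x\in[\Lambda_0,\Lambda_0]$.

(2) Let $M_1$ be the kernel of the action of $L_K$ on the finite-dimensional module $H_K/H_KA^+$. It is an ideal of finite codimension. Its elements are primitive and lie in $H_KA^+$, so $M_1\subseteq A$ by Theorem \ref{newman}(1). The ideal $[M_1,M_1]$ of $L_K$ acts by strictly triangular matrices on each finite-dimensional simple $H_K$-module. The vectors it annihilates form a non-zero submodule, and therefore $[M_1,M_1]\subseteq I$.

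To descend to $k$, we use the simplest case of an argument of Khukhro and Makarenko \cite{KM}. Let $N_1=\sum_{\theta\in\Theta}\theta(M_1)$. Since $M_1$ has finite codimension, $N_1=\theta_1(M_1)+\cdots+\theta_s(M_1)$ for some $\theta_1,\ldots,\theta_s\in\Theta$. Put
$$M_2=\{x\in N_1\mid[x,N_1]\subseteq I\}.$$
This is a $\Theta$-stable ideal of $L_K$ with $[M_2,M_2]\subseteq I$. It contains $\bigcap_i\theta_i(M_1)$, so it has finite codimension. As $k$ is perfect, $M_2=M_0\otimes K$, where $M_0=M_2\cap L$ is an ideal of finite codimension in $L$. Let $M$ be the closure of $M_0$ under the $p$-map and linear combinations. Then $M$ is a restricted ideal of finite codimension, and
$$[M,M]=[M_0,M_0]\subseteq I\cap H\subseteq J(H).\qedhere$$
\end{proof}

\end{document}
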